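\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\newtheorem{thm}{Theorem}
\newtheorem*{thmp}{Theorem 1'}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The norm of Szeg\H{o} projections on Heisenberg groups]{Sharp asymptotics for the norm of Szeg\H{o} projections\\ on Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1<p<\infty$, the $L^p$ norm of the Szeg\H{o} projection on $\Hb^n$ is shown to be asymptotic, as $n\to\infty$, to the value conjectured by C.~Liu. We deduce that for $p\neq2$ a weakly pseudoconvex model of Levi corank one has strictly larger norm in high dimension.
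\end{abstract}

\maketitle

\section{Introduction}

Let $\Sz_n$ be the Szeg\H{o} projection of the Heisenberg group $\Hb^n=\C^n\times\R$, endowed with Lebesgue measure. Dall'Ara and Lamel \cite{DL} proved that $\|\Sz_n\|_{p\to p}$ is the smallest $L^p$ norm of a Szeg\H{o} projection in a class of CR manifolds containing all compact pseudoconvex hypersurfaces of $\C^{n+1}$, and pointed out that this minimum was unknown. Liu \cite{liu} had shown that
\begin{equation}\label{liu}
\|\Sz_n\|_{p\to p}\ \geq\ \Gamma_n(p):=\frac{\Gamma(\frac{n+1}p)\,\Gamma(\frac{n+1}q)}{\Gamma(\frac{n+1}2)^2}\qquad\Big(\frac1p+\frac1q=1\Big),
\end{equation}
and conjectured equality. For $n=0$, equality is the theorem of Hollenbeck and Verbitsky \cite{HV}. Our main result is that Liu's formula is asymptotically exact for every exponent. Put
\[
\varkappa=\frac{2}{p^{1/p}q^{1/q}},\qquad c_*=(p-1)^{\frac12-\frac1p}.
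\]

\begin{thm}\label{main}
For every $1<p<\infty$, as $n\to\infty$,
\[
\|\Sz_n\|_{p\to p}=(1+o(1))\,\Gamma_n(p)=(c_*+o(1))\,\varkappa^n .
\]
\end{thm}

It is also asked in \cite{DL}, for hypersurfaces of $\C^2$, whether weakly pseudoconvex models have strictly larger norm than the Heisenberg group. Knowing the constant $c_*$ lets us answer the same question in high dimension. Let $\Sz_{\varphi,n}$ be the Szeg\H{o} projection of
\[
\{\imag z_{n+1}=\varphi(z_1)+|z_2|^2+\dots+|z_n|^2\},
\]
with Lebesgue measure in the coordinates $(z_1,\dots,z_n,\real z_{n+1})$.

\begin{thm}\label{weak}
Let $\varphi$ be a subharmonic, nonharmonic, homogeneous polynomial of degree at least $4$, and let $1<p<\infty$, $p\neq2$. Then
\[
\liminf_{n\to\infty}\frac{\|\Sz_{\varphi,n}\|_{p\to p}}{\|\Sz_n\|_{p\to p}}>1 .
\]
\end{thm}

The Fourier transform in the central variable turns $\Sz_n$ into a family of Fock space projections. Gryc and Kemp \cite{GK}, using Lieb's theorem on Gaussian kernels \cite{lieb}, found that each has norm $\varkappa^n$. This gives no upper bound for $\Sz_n$, and the factor $c_*$ shows that different frequencies do interact.

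We prove that they interact only at relative distance $O(n^{-1/2})$: farther apart, their projections have almost disjoint supports. Within such a window we join $f$ to $\Sz_nf$ by a flow along which the $L^p$ norm can be followed to second order in the frequency. This leaves a Gaussian inequality on the line, whose constant is $c_*$. The flow is modelled on Janson's approach to complex hypercontractivity \cite{janson,IV}, and one of our identities extends an identity of Carlen \cite{carlen}. Flows of this kind were recently applied to the Hausdorff--Young inequality on $\Hb^n$ in \cite{QX}.

We add three comments.
\begin{enumerate}
\item Liu \cite{liu} proved that the norm of the Bergman projection of the Siegel domain in $\C^{n}$ lies between $\Gamma_{n}(p)$ and $\|\Sz_{n}\|_{p\to p}$. By Theorem \ref{main}, his conjecture for that operator is asymptotically exact too. The explicit upper bound in \cite{liu} has order $2^n\sqrt n$, whereas $\varkappa<2$. See \cite{LPZ} for related conjectures on the disc.
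\item By \cite{DL} and \eqref{liu}, every Szeg\H{o} projection in the class of Dall'Ara and Lamel has norm at least $\Gamma_n(p)$. As $\Hb^n$ belongs to that class, this explicit bound is asymptotically optimal.
\item We do not decide equality in \eqref{liu} for a fixed $n\geq1$, and we obtain no rate of convergence. Theorem \ref{weak} does not cover the original case $n=1$ of the question in \cite{DL}.
\end{enumerate}

Section \ref{basics} fixes notation and splits Theorem \ref{main} into two statements. Section \ref{prelim} contains the lemmas, and Sections \ref{proof1} and \ref{proof2} the proofs of the theorems.

\section{Szeg\H{o} projections and frequency windows}\label{basics}

By duality we assume $2<p<\infty$, so that $\varkappa>1$. Constants $c,C$ depend only on $p$ unless otherwise indicated.

We identify $\C^n$ with $\R^{2n}$, with complex structure $J$ and Euclidean product $v\cdot z$, extended bilinearly. Put $\lambda=-i\partial_t$ and $\eta=\lambda-1$. Functions of $\lambda$ are Fourier multipliers in $t$, and the \emph{spectrum} of a function is the support of its Fourier transform in $t$. At frequency $\lambda$, a CR function is $e^{-\lambda|z|^2}$ times an entire function. Let
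\[
\nabla=\partial_z-2Jz\,\partial_t,\qquad \tau_vf(z,t)=f(z+v,\,t-2v\cdot Jz),\qquad G_\alpha=\int e^{-\alpha|v|^2}\tau_v\,dv,
\]
where $\partial_z$ is the real gradient. Then
\begin{equation}\label{comm}
\nabla\tau_v=(\partial_v+2Jv\,\partial_t)\tau_v,\qquad \tau_v\nabla=(\partial_v-2Jv\,\partial_t)\tau_v,\qquad \nabla\cdot J\nabla=4n\,\partial_t .
\end{equation}
If $F$ is CR with compact spectrum, then $e^{\lambda|v|^2}\tau_vF$ is entire in $v$. The projection $\Sz_n$ annihilates negative frequencies, and on positive ones
\begin{equation}\label{szego}
\Sz_n=(2\lambda/\pi)^nG_\lambda,\qquad \Sz_nG_\alpha=\big(\pi/(\alpha+\lambda)\big)^n\Sz_n .
\end{equation}

For $V$ in a complex Hilbert space let $\Phi(V)=|V|^p$. We write $\Phi'[h]$ and $\Phi''[h,k]$ for its real derivatives at $V$, and $\Phi''[h]=\Phi''[h,h]$. Vector indices are summed. An important role is played by the form
\[
\D[h,k]=(p-1)\Phi''[ih,ik]-\Phi''[h,k].
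\]
If $h=(a+ib)V+h^\perp$ with $h^\perp\perp V$, then
\begin{equation}\label{D}
\D[h]=p(p-2)|V|^{p-2}\big(pb^2|V|^2+|h^\perp|^2\big)\geq0 .
\end{equation}
Integration by parts in $t$ gives
\begin{equation}\label{ibp}
\int\Phi'[\eta X]=\int\Phi''[i\eta V,iX].
\end{equation}

For $A>0$ define the \emph{window norm}
\[
\|W\|_{r,A}^r=\mathbb E\,\big\|e^{\sqrt{A/r}\,\theta\eta-A\eta^2/2}W\big\|_r^r=\sqrt{\frac{rA}{2\pi}}\int_\R\big\|e^{-A(\eta-b)^2/2}W\big\|_r^r\,db,
\]
where $\theta$ is a standard Gaussian, and let $\|W\|_{r,0}=\|W\|_r$. Norms and integrals always include any auxiliary variables on which a function depends. Applying the windows $A$ and $A'$ in succession amounts to applying the window $A+A'$. If $V$ is the function under the expectation, Gaussian integration by parts and \eqref{ibp} yield
\begin{equation}\label{dA}
\partial_A\|W\|_{p,A}^p=-\frac1{2p}\int\D[\eta V]\leq0 .
\end{equation}
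Jensen's inequality gives $\|W\|_{p,A}\geq\|e^{-A\eta^2/2q}W\|_p$. Hence $\|\cdot\|_{p,A}$ and $\|\cdot\|_p$ are equivalent on functions with spectrum in a fixed compact set.

If $W$ has spectrum in $\{|\eta|\leq\eta_0\}$ and $0<\delta\leq1$, its \emph{$\delta$-lift} is the $\ell^2$-valued function
\[
\big(W,\ \delta(\eta/2\eta_0)W,\ \delta(\eta/2\eta_0)^2W,\ \dots\big).
\]
By Bernstein's inequality its $L^r$ norm is at most $(1+\delta)\|W\|_r$. On lifts, $\eta$ acts pointwise, as a fixed weighted shift $T$ of $\ell^2$ with $\|T\|=2\eta_0/\delta$. We write $W^\sharp$ for the $1$-lift.

Let $N_n(L)$ be the $L^p$ norm of $\varkappa^{-n}\Sz_n$ restricted to functions with spectrum in $\{|\eta|\leq L/\sqrt n\}$. Stirling's formula gives $\Gamma_n(p)\sim c_*\varkappa^n$. In view of \eqref{liu}, Theorem \ref{main} follows from the next statement.

\begin{thmp}
\textup{(a)} For every $L$, $\limsup_nN_n(L)\leq c_*$.

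\textup{(b)} For every $\eps>0$ there is $L$ such that $\varkappa^{-n}\|\Sz_n\|_{p\to p}\leq N_n(L)+\eps$ for all large $n$.
\end{thmp}

Besides classical Littlewood--Paley theory, we use two results in the variable $t$. Rubio de Francia's inequality \cite{rubio} states that $\|(\sum_I|1_I(\lambda)f|^2)^{1/2}\|_p\leq C\|f\|_p$ for disjoint intervals $I$; in particular $\sum_I\|1_I(\lambda)f\|_p^p\leq C\|f\|_p^p$. The Carleson--Hunt theorem \cite{hunt} states that $\|\sup_x|1_{(-\infty,x)}(\lambda)f|\|_p\leq C\|f\|_p$. We put
\[
\lambda_j=e^{j/\sqrt n},\qquad f_j=1_{[\lambda_j,\lambda_{j+1})}(\lambda)f,\qquad F_j=\varkappa^{-n}\Sz_nf_j .
\]

\section{Preliminaries}\label{prelim}

\subsection{Two duality lemmas}

These lemmas concern only the variable $t$; other variables are parameters. After a modulation we may take $\eta=-i\partial_t$. The inequality behind the first one is of the type treated in \cite{lieb,janson}, and we prove it directly.

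\begin{lem}\label{dual}
Given $L$ and $\eps$, there is $L_1$ with the following property. For every $W\in L^p$ with spectrum in $\{|\eta|\leq L\}$ there is $g$ with spectrum in $\{|\eta|\leq L_1\}$ such that
\[
\|g\|_{q,1/q}\leq1,\qquad \|W\|_{p,1/p}\leq(c_*+\eps)\,|\langle W,g\rangle| .
\]
\end{lem}

\begin{proof}
Let $E_rW=e^{\theta\eta-r\eta^2/2}W$. We first show that $E_pE_q^*$ is a contraction on $L^p$. Let $h(x,t)$ be a polynomial in $x$ with band-limited Schwartz coefficients. For $0\leq u\leq1$ put
\[
V=e^{x'\eta-(p+q)u\eta^2/2}\,e^{u(\partial_x+\eta)^2/2}h,
\]
where $x,x'$ are independent centred Gaussians of variances $1-u$ and $u$. Then $V=h$ at $u=0$ and $V=E_pE_q^*h$ at $u=1$. Write $V_t=(R+iI)V$ and $V_x=(a+ib)V$. By \eqref{ibp},
\begin{align*}
2\frac d{du}\int|V|^p&=\int\Phi''[\eta V]-\Phi''[V_x]+2\Phi''[V_t,iV_x]-(p+q-2)\Phi''[V_t]\\
&=-p\int|V|^p\Big\{(p-1)\big(a-(q-1)I\big)^2+\big(b+(p-1)R\big)^2\Big\}\leq0 .
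\end{align*}
Taking adjoints, $\|E_p^*h\|_{q,q}\leq\|h\|_q$.

The windowed transforms of $W$ with parameter $A$ and of $\widehat W$ with parameter $1/A$ agree up to a rotation of the $(t,b)$-plane and a factor of modulus $A^{-1/2}$. Thus $\|W\|_{r,1/r}=r^{1/2-1/r}\|\widehat W\|_{r,r}$. Let $EW=(2\pi)^{-1/2p}(e^{-(\eta-b)^2/2p}W)_b$, so that $\|EW\|_p=\|W\|_{p,1/p}$. Since $p^{1/2-1/p}q^{1/2-1/q}=c_*$, we get
\[
\|E^*h\|_{q,1/q}\leq c_*\|h\|_q .
\]
Choose $h$ of norm one, norming $EW$. As $\|e^{-(\eta-b)^2/2p}W\|_p\leq C_Le^{-cb^2}\|W\|_{p,1/p}$, we may restrict $h$ to $|b|\leq L_0$ at an arbitrarily small relative cost. A smooth frequency cut-off at $L_1\gg L_0$ then changes $E^*h$ arbitrarily little in $\|\cdot\|_{q,1/q}$, and does not change its pairing with $W$. Normalizing gives $g$.
\end{proof}

\begin{lem}\label{holder}
Fix $L$. As $u\to0$, uniformly in $W\in L^p$ and in $g\in L^q$ with spectrum in $\{|\eta|\leq L\}$,
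\[
|\langle W,g\rangle|\leq(1+o(u^2))\,\|W\|_{p,pu^2}\,\|g\|_{q,qu^2}.
\]
\end{lem}

\begin{proof}
Let $\|g\|_q=1$, $\Psi=|\cdot|^q$, $g_t=(R+iI)g$ and $\Sigma=|g^\sharp|$. Then $\|\Sigma\|_q\leq2$, $|\partial_t^jg|\leq(2L)^j\Sigma$ and $|\Sigma_t|\leq2L\Sigma$. Fix $1<a<q$. Multiplying $\partial_t^2|g|^a$ by $\Sigma^{q-a}$ and integrating by parts gives $\int|g|^{a-2}|g_t|^2\Sigma^{q-a}\leq C_L$. Hence
\begin{equation}\label{bad}
\int_Y|g|^{q-2}|g_t|^2\leq C_L\eps^{q-a},\qquad Y=\{|g|<\eps\Sigma\}.
\end{equation}
Put
\[
g_1=(p-1)\eta g+i(p-q)\frac{\real(g_t\bar g)}{|g|^2+\eps^4\Sigma^2}\,g,\qquad g_0=e^{(p-1)u^2\eta^2/2}g-u^2\eta g_1 .
\]
Then $|g_1|\leq C|g_t|$ and $|g_0-g|\leq C_{L,\eps}u^2\Sigma$. Moreover
\[
\langle W,g\rangle=\mathbb E\,\big\langle e^{u\theta\eta-pu^2\eta^2/2}W,\ g_0+u\theta g_1\big\rangle .
\]
It suffices to compare $\mathbb E\|g_0+u\theta g_1\|_q^q$ with $\|g\|_{q,qu^2}^q$.

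Expand both around $g$, treating the linear terms by \eqref{ibp} for $\Psi$. Off $Y$, Taylor's formula applies uniformly. On $Y$, the remainder after the linear term, for an increment $X$, lies between $0$ and $C\min(|g|^{q-2}|X|^2,|X|^q)$. By \eqref{bad}, up to errors $O_L(\eps^cu^2)+o_{L,\eps}(u^2)$,
\begin{align*}
\mathbb E\|g_0+u\theta g_1\|_q^q&\leq1+\frac{u^2}2\int\Psi''[g_1]+(p-1)\Psi''[g_t]-2\Psi''[g_t,ig_1],\\
\|g\|_{q,qu^2}^q&\geq1+\frac{u^2}2\int\Psi''[\eta g]-(q-1)\Psi''[g_t].
\end{align*}
Off $Y$ we have $g_1=((p-1)I-i(q-1)R)g+O(\eps^2|g_t|)$. So both integrals equal $q(1-(q-1)^2)\int R^2|g|^q+O_L(\eps^c)$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{A Littlewood--Paley lemma}

We need to split $f$ into windows with constant close to one, over infinitely many scales.

\begin{lem}\label{LP}
Given $\eps>0$ there is $L$ such that, for all large $n$, there are a measure space $\Omega$ and functions $\be_j\in L^p(\Omega)$, $j\in\mathbb Z$, with
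\[
\|\be_j\|_p\geq1-\eps,\qquad\|\be_{j+1}-\be_j\|_p\leq\eps,\qquad \be_j\be_k=0\ \text{ if }|j-k|>L,
\]
and $\|\sum_j\be_jf_j\|_p\leq(1+\eps)\|f\|_p$ for all $f\in L^p(\R)$.
\end{lem}

\begin{proof}
We may lose $C\eps$ instead of $\eps$. Let $\gamma(\lambda)=(p/2\pi)^{1/2p}e^{-\lambda^2/2}$, so that $\|\gamma\|_p=1$. By \eqref{dA}, $h\mapsto(\gamma(\lambda-b)h)_b$ is a contraction from $L^p(\R)$ to $L^p(\R^2)$. Interpolating between $L^2$ and $L^\infty$, this operator depends continuously on the Schwartz function $\gamma$.

For $a\in\C$ let
\[
\Theta_a(h)=|a+h|^p-|a|^p-p|a|^{p-2}\real(\bar ah)\asymp|a|^{p-2}|h|^2+|h|^p .
\]
The computation \eqref{dA}, with $\lambda$ in place of $\eta$ and $a+h$ in place of $W$, gives
\[
\iint\Theta_{a\gamma(b)}\big(\gamma(\lambda-b)h\big)\,dt\,db\leq\int\Theta_a(h)\,dt\qquad(h\in L^2\cap L^p).
\]
Also $\Theta_a(h)\geq(1-\eps)|h|^p-C_\eps|a|^{p-2}|h|^2$. By Plancherel's theorem, for $b_0$ large and $m_b(\lambda)=\gamma(\lambda-b)$,
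\begin{equation}\label{theta}
\int_{b_0}^\infty\|m_b(\lambda)h\|_p^p\,db\leq(1+C\eps)\int\Theta_a(h)\qquad\text{for all }a\in\C.
\end{equation}
Choose $\gamma_1$ close to $\gamma$, with inverse Fourier transform in $C_c^\infty$. After increasing $b_0$, \eqref{theta} persists for
\[
m_b(\lambda)=\gamma_1(\lambda-b)-\gamma_1(-b)\gamma_1(\lambda)/\gamma_1(0).
\]
These multipliers have kernels of mean zero, supported in a fixed interval. Let $P$ be averaging over a much longer interval $[-\ell,\ell]$. Apply \eqref{theta} to $a=Ph(t_0)$ and $(h-a)1_{|t-t_0|<\ell}$, and integrate in $t_0$:
\[
\int_{b_0}^\infty\|m_b(\lambda)h\|_p^p\,db\leq(1+C\eps)\big(\|h\|_p^p-\|Ph\|_p^p\big).
\]

For $N$ large put $\varpi(\lambda)=\prod_{i\geq1}\widehat P(\lambda/N^i)$ and $\phi(\lambda)=(m_b(\lambda)\varpi(\lambda))_{b_0\leq b\leq N}$. Apply the last inequality, dilated by $s$, to $h=\varpi(\lambda/s)f$. It telescopes along geometric progressions of ratio $N$, whence
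\[
\int_0^\infty\|\phi(\lambda/s)f\|_p^p\,\frac{ds}s\leq(1+C\eps)(\log N)\|f\|_p^p .
\]
We have $\|\phi(\lambda)\|_{L^p[b_0,N]}\geq1-C\eps$ on $[C_\eps,N/C_\eps]$. Cut $\phi$ off smoothly to $[1,4N]$, leaving it unchanged on $[2,2N]$. The discarded part vanishes at $0$ and decays rapidly with its derivatives, uniformly in $N$. By Littlewood--Paley theory its own integral is at most $C_\eps\|f\|_p^p$. Dividing by $(\log N)^{1/p}$ and fixing $N$ large, we obtain a smooth $\phi$, compactly supported in $(0,\infty)$, with
\[
\int_0^\infty\|\phi(s)\|_p^p\,\frac{ds}s\geq1-C\eps,\qquad\int_0^\infty\|\phi(\lambda/s)f\|_p^p\,\frac{ds}s\leq(1+C\eps)\|f\|_p^p .
\]

Finally take $\gamma_2\in C_c^\infty$ close to $\gamma$, let $K$ be large, and put
\[
\be(\lambda)=\phi(\lambda/s)\,\gamma_2\big(\sqrt n\,\lambda/(Ks)-b'\big)
\]
on $\Omega=\{(b,s,b')\}$, with measure $db\,ds\,db'/s$. Then $\|\be(\lambda)\|_p\geq1-C\eps$ and $\|\be(\lambda)f\|_p\leq(1+C\eps)\|f\|_p$. Set $\be_j=\be(\lambda_j)$.

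The following constants depend on $\eps$ but not on $K$. At each point of $\Omega$ the symbol $\be$ is supported in an interval of logarithmic length $O(K/\sqrt n)$, and $\lambda\partial_\lambda\be=O(\sqrt n/K)$. The points whose interval meets a given interval of that length have measure $O(1)$. This gives the three properties of the $\be_j$, with $L=O(K)$. Replacing the symbol by the step function with values $\be_j$ causes an error of size $O(1/K)$ and variation $O(1)$. By interpolation its $L^p$ multiplier norm is $O(K^{-c})$, and Rubio de Francia's inequality bounds the total error by $O(K^{-c})\|f\|_p$.
\end{proof}

\subsection{A flow from a function to its projection}

We work on $\Hb^m$, with $m$ large and spectra in $\{|\eta|\leq L/\sqrt m\}$. Enlarging $L$ slightly, it is enough to consider functions
\[
f=((q-1)\lambda)^{m/p}\,G_{(q-1)\lambda}u,\qquad u\text{ Schwartz}.
\]
Indeed, the kernel of $G_\alpha$ is $\exp(-\alpha|z|^2-\alpha|z'|^2+(\alpha+\lambda)z\bar z'+(\alpha-\lambda)\bar zz')$. When $\alpha\neq\lambda$, its derivatives at $z'=0$ span all polynomial multiples of $e^{-\alpha|z|^2}$, so these $f$ are dense.

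For $q-1\leq s\leq1$ let $\alpha=s+\beta(s)\eta$, where $\beta$ is continuous and piecewise smooth, with $\beta(s)=s$ at both endpoints. Let $\sigma=\sigma_0(s)(1+\sigma_1(s)\eta)$ be the first order Taylor polynomial in $\eta$ of
\[
\big(p\lambda-(p-1)\alpha-\lambda^2/\alpha\big)^{1/2}=\big((\lambda-\alpha)((p-1)\alpha-\lambda)/\alpha\big)^{1/2}.
\]
The functions $\sigma_0^2$ and $\sigma_1$ are Lipschitz, and $\sigma_0$ vanishes at both endpoints. Let $\xi\in\R^{2m}$ have probability density proportional to $e^{-p|\xi|^2}$, and define
\[
V=V_s=\alpha^{m/p}\int e^{-\alpha|v|^2+2i\sigma\,\xi\cdot v}\,\tau_vu\,dv .
\]
By \eqref{szego}, $V_{q-1}=f$ and $V_1=\varkappa^{-m}\Sz_mf$.

Let $U$ and $M$ be the same integral with an extra factor $v$ and $|v|^2$, respectively, and let $D=\nabla+2i\sigma\xi$. From \eqref{comm},
\begin{equation}\label{structure}
DV=2(\alpha+i\lambda J)U,\qquad D\cdot U=2\alpha M-2mV,\qquad D\cdot iJU=-2\lambda M .
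\end{equation}
Since $\sigma$ is affine in $\eta$, $D$ is a real divergence-free vector field plus an imaginary constant. Hence $\int\Phi'[D\cdot X]=-\int\Phi''[DV,X]$. On phase-invariant functions of $V$, $D$ will denote the vector field alone.

With dots for $s$-derivatives, $\dot V=\frac{m\dot\alpha}{p\alpha}V-\dot\alpha M+2i\dot\sigma\,\xi\cdot U$. Integration by parts in $\xi$ gives
\[
\int\Phi'[2i\dot\sigma\,\xi\cdot U]=\frac2p\int\Phi''[i\sigma U,i\dot\sigma U]-\Phi'[\sigma\dot\sigma M].
\]
Define $a,b$ by $\alpha a=\dot\alpha/p$ and $\lambda b=\dot\alpha/q+2\sigma\dot\sigma/p$. By \eqref{structure}, the terms left inside $\Phi'$ add up to $-\frac12D\cdot(a-ibJ)U$. Therefore
\begin{equation}\label{flow}
\frac d{ds}\int|V|^p=\int\Phi''\big[(\alpha+i\lambda J)U,(a-ibJ)U\big]+\frac2p\,\Phi''[i\sigma U,i\dot\sigma U].
\end{equation}
The choice of $\sigma$ ensures that $b=\lambda a/\alpha+O(\eta^2)$.

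Now replace $u$ by its $\delta$-lift, keeping the letters $V,U$. The multipliers in \eqref{flow} become power series in $T$, and $\|T\|=O(m^{-1/2})$. In this subsection $O(\cdot)$ may depend on $L,\delta,\beta$. Where $V\neq0$, define real $y,e\in\R^{2m}$ and $I,R\in\R$, and then $Z,\varrho,\omega$, by
\[
w=\frac{\langle U,V\rangle}{|V|^2}=y+ie,\quad\frac{\langle TV,V\rangle}{|V|^2}=I-iR,\quad Z=U-yV,\quad\varrho=\frac{|Z|}{|V|},\quad\omega=\frac{|(TV)^\perp|}{|V|}.
\]
Thus $R=\partial_t\log|V|$. Put $\E[h]=\int|V|^ph$. By \eqref{D}, $\D[U,\cdot]=\D[Z,\cdot]$ and $\int\D[Z]\asymp\E[\varrho^2]$.

Zeros of $V$ do not affect the integrations by parts below. The fields integrated against $D$ are $C^1$, because $p>2$. On a line parallel to the $t$-axis, $V$ vanishes everywhere or nowhere, because $V_t=i(1+T)V$.

Let $\phi$ be a phase-invariant function of $V/|V|$, bounded with bounded derivative. Then $D\phi=O(\varrho+m^{-1/2}|y|)$. By \eqref{structure}, $D\cdot(\lambda+i\alpha J)U=-2m\lambda V$, which gives the Carlen-type identity
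\[
m\int\phi\,\Phi'[\lambda V]=\int\phi\,\Phi''\big[(\alpha+i\lambda J)U,(\lambda+i\alpha J)U\big]+\frac12D\phi\cdot\Phi'[(\lambda+i\alpha J)U].
\]
For $\phi=1$ we obtain first $\E[|y|^2]=O(\E[m+\varrho^2])$, and then
\begin{equation}\label{carlen}
\E\big[s|y|^2-(1+s^2)\,y\cdot Je-m/p\big]=O\big(\E[\sqrt m+\varrho^2]\big).
\end{equation}
For general $\phi$ we obtain
\begin{equation}\label{lln}
\E\big[\phi\,(|y|^2-m/(ps))\big]=O(\sqrt m)\,\E[1+\varrho^2].
\end{equation}

Write $\equiv$ for equality up to $O(m^{-1/2})\E[1+\varrho^2]$. The quantities $\|T\|\E[\varrho^2]$, $\|T\|^2\E[|y|\varrho]$ and $\|T\|^3\E[|y|^2]$ are all $\equiv0$. By \eqref{lln}, $|y|^2$ may be replaced by $m/(ps)$ whenever it multiplies a function of $V/|V|$ that is quadratic in $T$.

\begin{lem}\label{expansion}
Let $\mu=\beta(s^{-2}-1)$. Then
\[
p\frac d{ds}\int|V|^p\equiv\int-\D[Z]+\dot\mu\,\D[Z,yTV]-\frac m{2p}\Big(\frac d{ds}\frac{\beta^2}{s^2}\Big)\D[TV],
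\]
up to a further error at most $C_\beta\E[\varrho|y|\omega]$, with $C_\beta$ independent of $L$ and $\delta$.
\end{lem}

\begin{proof}
For a symmetric real bilinear form $Q$ and real power series $x,\tilde x$ in $T$, with linear coefficients $x_1,\tilde x_1$,
\[
Q[xU,\tilde xU]=Q[U,x\tilde xU]+x_1\tilde x_1\big(Q[TU,TU]-Q[U,T^2U]\big)+O(\|T\|^3\|Q\||U|^2).
\]
Apply this to the terms $\Phi''[\alpha U,aU]-\Phi''[i\lambda U,ibU]+\frac2p\Phi''[i\sigma U,i\dot\sigma U]$ of \eqref{flow}. The leading parts add up to
\[
-\frac1p\int\D[U,\dot\alpha U]\equiv-\frac1p\int\D[Z]+\dot\beta\,\D[Z,yTV].
\]
In the brackets, replace $U$ by $yV$ and $|y|^2$ by $m/(ps)$. We have $\Phi''[V,\cdot]=(p-1)\Phi'$ and $\Phi''[iV,i\,\cdot]=\Phi'$. By \eqref{ibp}, the bracket therefore integrates to $-\frac m{ps}\int\D[TV]$ for the first term, and to $0$ for the other two. Its coefficient in the first term is $\frac\beta p\frac d{ds}\frac\beta s$. This produces the last term of the statement.

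The remaining part of \eqref{flow} is $\Phi''[aU,i\lambda JU]-\Phi''[\alpha U,ibJU]$. Its term of order zero in $T$ vanishes. Its second order terms are negligible, since $y\cdot Jy=0$. Its first order term is $\frac1p(\dot\beta/s-2\beta/s^2)\mathcal A$, where
\[
\mathcal A=\Phi''[TU,iJU]-\Phi''[U,iJTU]=-p(p-2)|V|^p\imag(w_1\cdot Jw),\qquad w_1=\frac{\langle TU,V\rangle}{|V|^2}.
\]
Differentiating $w$ gives
\[
w_1=(I-iR)w-iw_t+\langle Z,(TV)^\perp\rangle/|V|^2,\qquad w_t=O(\|T\|\varrho).
\]
So, within the permitted errors, $\int\mathcal A$ equals $p(p-2)\E[y_t\cdot Jy]$.

To compute this, let $h=\frac12D\log|V|$. Since $h_t=\frac12DR$ and $D\cdot JD=4m\partial_t$,
\[
\E[h_t\cdot Jh]=\frac1{4p}\int DR\cdot JD|V|^p=-m\,\E[R^2].
\]
By \eqref{structure}, $h=sy+\zeta$, where
\[
\zeta=-Je+\beta Iy+RJy+\real\big((\beta+iJ)\langle TZ,V\rangle\big)/|V|^2 .
\]
We have $\zeta=O(\varrho+\|T\||y|)$ and $\zeta_t=O(\|T\|\varrho+\|T\|^2|y|)$. Integrating by parts in $t$,
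\[
\E[h_t\cdot Jh]\equiv s^2\E[y_t\cdot Jy]-sp\,\E[R\,\zeta\cdot Jy]\equiv s^2\E[y_t\cdot Jy]+sp\,\E[R\,e\cdot y]-m\,\E[R^2].
\]
Hence $\E[y_t\cdot Jy]\equiv-\frac ps\E[R\,e\cdot y]$. By \eqref{D}, $\int\D[Z,yTV]$ differs from $-p^2(p-2)\E[R\,e\cdot y]$ by at most $C\E[\varrho|y|\omega]$. Thus $\int\mathcal A$ may be replaced by $\frac1s\int\D[Z,yTV]$. Finally, $-\dot\beta+\dot\beta/s^2-2\beta/s^3=\dot\mu$.
\end{proof}

\begin{prop}\label{factor}
Given $L$ and $\eps_0>0$, for all large $m$ there is a linear operator $\B$, commuting with $t$-translations, such that every $f\in L^p(\Hb^m)$ with spectrum in $\{|\eta|\leq L/\sqrt m\}$ satisfies
\[
\|\B f\|_{p,\,pm/q^2}\leq(1+\eps_0)\|f\|_p,\qquad\varkappa^{-m}\|\Sz_mf\|_p\leq(1+\eps_0)\|\B f\|_{p,\,m/p}.
\]
\end{prop}

\begin{proof}
Let $\beta=(p-1)s^2$ on $[q-1,1-2\eps]$. Let $\beta/s$ be affine on $[1-2\eps,1-\eps]$ and on $[1-\eps,1]$, with values $0$ at $1-\eps$ and $1$ at $1$. Then $|\dot\mu|\leq C$ uniformly in $\eps$. On these three intervals put, respectively,
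\[
A=0,\qquad A=\frac mp\Big((p-1)^2(1-2\eps)^2-\frac{\beta^2}{s^2}\Big),\qquad A=\frac mp\Big(1-\frac{\beta^2}{s^2}\Big).
\]
On each interval we differentiate $\|V_s\|_{p,A(s)}^p$, applying Lemma \ref{expansion} to the windowed function and adding \eqref{dA}. By Cauchy--Schwarz,
\[
-(1-\eps)\D[Z]+\dot\mu\,\D[Z,yTV]\leq\frac{\dot\mu^2}{4(1-\eps)}|y|^2\D[TV].
\]
The remaining $-\eps\D[Z]$ absorbs the factors $\varrho$ in the errors. Using \eqref{lln},
\[
p\frac d{ds}\|V\|_{p,A}^p\leq\Big(\frac{m\dot\mu^2}{4(1-\eps)ps}-\frac m{2p}\frac d{ds}\frac{\beta^2}{s^2}-\frac{\dot A}2\Big)\int\D[TV]+C_\eps m\,\E[\omega^2]+O(m^{-1/2})\E[1].
\]
On the first interval $\dot\mu^2/2s=\frac d{ds}(\beta/s)^2$, so the bracket is at most $C\eps m$. On the other two its last two terms cancel, so it is at most $Cm$. By H\"older's and Bernstein's inequalities, $m\int\D[TV]\leq CL^2\E[1]$.

To bound $\omega$, let $\Sigma$ be the modulus of the $1$-lift of the first component of $V$, so that $\int\Sigma^p\leq C\E[1]$. Then $|TV|\leq CLm^{-1/2}\Sigma$ and $|V\wedge TV|\leq C\delta Lm^{-1/2}\Sigma^2$. Use the first bound where $|V|\leq\sqrt\delta\,\Sigma$ and the second elsewhere. This gives $m\E[\omega^2]\leq CL^2\delta^c\E[1]$.

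Hence $\log\|V\|_{p,A}$ increases on each interval by at most $C\eps L^2+C_\eps L^2\delta^c+O(m^{-1/2})$. Choose $\eps$, then $\delta$, then $m$. Let $\B f$ be the first component of $V_{1-\eps}$. At $s=1-\eps$, the left limit of $A$ is at most $m(p-1)^2/p=pm/q^2$, and the right limit is $m/p$. With \eqref{dA}, both inequalities follow, and $\B$ extends by density.
\end{proof}

\subsection{Different frequencies barely overlap}

Let $\G_\nu=\mathbb E\,\tau_v$, where $v\in\R^{2n}$ is a centred Gaussian of covariance $\nu\,\mathrm{Id}$. From now on $n$ is large.

\begin{lem}\label{smooth}
If $f$ has spectrum in $\{|\eta|\leq2/\sqrt n\}$ and $F=\varkappa^{-n}\Sz_nf$, then for $0\leq\nu\leq c$
\[
\int\big(\G_\nu|F^\sharp|^2\big)^{p/2}\leq C\,e^{-2(p-2)n\nu+Cn\nu^2}\|f\|_p^p .
\]
\end{lem}

\begin{proof}
Run the flow with $m=n$, $\beta=s$, $\delta=1$, and with $\sigma_0$ in place of $\sigma$. Formula \eqref{flow} still holds, now with $b=\lambda a/\alpha+O(\eta)$, and the vector field in $D$ is $\nabla$. Replace $V,U$ by $(\tau_vV)_v,(\tau_vU)_v$, which take values in the Gaussian space $L^2(\ell^2)$. Define $y,e,\varrho,\E$ from these functions.

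Put $\mathcal P=\mathbb E\,\partial_v\tau_v$. By \eqref{comm} and Gaussian integration by parts,
\[
\nabla\G_\nu=(1+2\nu J\partial_t)\mathcal P,\qquad\G_\nu\nabla=(1-2\nu J\partial_t)\mathcal P,\qquad\partial_\nu\G_\nu=\tfrac12\nabla\cdot\mathcal P .
\]
For lifts $X,Y$ we have $|\partial_t^j\langle X,Y\rangle|\leq(2\|T\|)^j|X||Y|$. So $1\pm2\nu J\partial_t$ can be inverted on such products by a pointwise Neumann series. The spatial integrations by parts behind \eqref{flow} and \eqref{carlen} involve only the gradient of $|V|^2$ and divergences of products $\real\langle X,V\rangle$, with $|X|\leq C|U|$. Both formulas therefore persist, with an additional error $O(\nu n^{-1/2})\E[|y|^2+\varrho^2]$.

Expanding \eqref{flow} as before, but only to order zero in $T$, its integrand is at most
\[
-\tfrac1p\D[Z]+C|V|^p\big(n^{-1/2}\varrho(|y|+\varrho)+n^{-1}|y|^2\big).
\]
Hence
\[
\partial_s\E[1]\leq-c\,\E[\varrho^2]+C(1+\nu\sqrt n)\E[1].
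\]
On the other hand, by \eqref{structure} and then \eqref{carlen},
\begin{align*}
\partial_\nu\E[1]&=-2p(p-2)\E\big[|sy-Je|^2\big]+O\big(\E[\sqrt n+\varrho^2]\big)\\
&\leq\big(-2(p-2)n+Cn(1-s)+C\sqrt n\big)\E[1]+C\E[\varrho^2].
\end{align*}
Keep the variance equal to $0$ until $s=1-\nu/\theta$, and then let it grow at rate $\theta$. For a small constant $\theta=\theta(p)$ the terms $\E[\varrho^2]$ are absorbed, and Gronwall's inequality concludes the proof.
\end{proof}

\begin{lem}\label{near}
For $k\leq j$,
\[
\int|F_j|^2|F_k|^{p-2}\leq Ce^{-c\min((j-k)^2,\,n)}\|f_j\|_p^2\|f_k\|_p^{p-2}.
\]
\end{lem}

\begin{proof}
By dilation we may take $j=0$. Define $F_k^\sharp$ using $\lambda/\lambda_k-1$ for $\eta$, with $\eta_0=2/\sqrt n$. Then $|e^{x\lambda}F_k|\leq e^{x\lambda_k(1+4/\sqrt n)}|F_k^\sharp|$ for $x\geq0$. Let $\theta=1-2/p$. The function
\[
v\mapsto\big|e^{\lambda\theta^2|v|^2}\tau_{\theta v}F_0\big|^2\,\big|e^{\lambda(1-\theta)^2|v|^2}\tau_{(\theta-1)v}F_k\big|^{p-2}
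\]
is plurisubharmonic. It is bounded by $e^{\chi|v|^2}\tau_{\theta v}|F_0^\sharp|^2\,\tau_{(\theta-1)v}|F_k^\sharp|^{p-2}$, where
\[
\chi=\frac{2(p-2)}p-\frac{4(p-2)}{p^2}(1-\lambda_k)+\frac C{\sqrt n}.
\]
Apply the sub-mean value inequality on spheres, multiply by $e^{-\chi|v|^2}$, and take the Gaussian expectation. Since $\mathbb E\,e^{-\chi|v|^2}\geq e^{-2\chi n\nu}$, integration over $\Hb^n$ gives
\[
\int|F_0|^2|F_k|^{p-2}\leq e^{2\chi n\nu}\int\big(\G_\nu|F_0^\sharp|^2\big)|F_k^\sharp|^{p-2}.
\]
By H\"older's inequality and Lemma \ref{smooth}, this is at most $Ce^{-c(1-\lambda_k)n\nu+Cn\nu^2}\|f_0\|_p^2\|f_k\|_p^{p-2}$. Take for $\nu$ a small multiple of $1-\lambda_k$.
\end{proof}

For very distant frequencies we need a summable bound. It comes from the fact that $\Sz_n$ has norm one on $L^2$.

\begin{lem}\label{far}
Let $\Lambda=2n^3$. Let $H_j$ be Hilbert space valued CR functions with spectrum in $[0,\lambda_{j-\Lambda}]$, and suppose $|H_j|\leq h$ for all $j$. Then
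\[
\sum_j\int|F_j|^2|H_j|^{p-2}\leq Ce^{-cn}\|f\|_p^2\|h\|_p^{p-2}.
\]
\end{lem}

\begin{proof}
For $g=(v,t)\in\Hb^n$ let $|g|=(|v|^4+t^2)^{1/4}$ be the Kor\'anyi norm, which is subadditive. Put $k(g)=c_ne^{-n|v|}(1+|g|)^{-4}$, where $\int c_ne^{-n|v|}dv=1$. Let $k_j$ be the $L^1$-normalized parabolic dilate of $k$ to scale $\lambda_{j-\Lambda}^{-1/2}$, and let $h_j(x)=\int h(xg)k_j(g)\,dg$.

First, $|H_j|\leq Ch_j$. To see this, rescale so that $\lambda_{j-\Lambda}=1$. Then $H_j$ is the mean of $e^{\lambda|v|^2}\tau_vH_j$ over any sphere centred at $0$. For $|v|\leq4$, the multiplier acts on $H_j$ as a convolution in $t$ with a kernel bounded by $C/(1+t^2)$. The ball $|v|\leq4$ carries at least half the mass of $c_ne^{-n|v|}$.

Second, $\|\sup_jh_j\|_p\leq Cn\|h\|_p$. This follows, in polar coordinates, from the one-dimensional maximal theorem along horizontal and vertical lines.

Third, $\int h_j^{p-2}|\Sz_nf_j|^2\leq C\int h_j^{p-2}|f_j|^2$. Rescale so that $j=0$, and put $\epsilon=\lambda_{-\Lambda}^{1/2}=e^{-n^{5/2}}$. The ratio $h_0(xg)/h_0(x)$ and its inverse are at most $e^{n\epsilon|v|}(1+\epsilon|g|)^4$. Fix $\psi\in C_c^\infty(1/2,2)$ equal to $1$ near $1$. By \eqref{szego}, the kernel of $\Sz_n\psi(\lambda)$ is bounded by $C^ne^{-|v|^2/3}(1+|t|)^{-2p}$. By Schur's test, conjugating this operator by $h_0^{p/2-1}$ changes it by at most $C^n\epsilon\leq1$ in $L^2$ norm.

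The sum in the statement is thus at most $C\varkappa^{-2n}\int(\sup_jh_j)^{p-2}\sum_j|f_j|^2$. H\"older's and Rubio de Francia's inequalities finish the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

\emph{We start with part \textup{(a)} of Theorem 1'.} Fix $L$ and $\eps$, and let $L_1$ be given by Lemma \ref{dual}. Choose a large integer $k$, and then $L'$ much larger than $kL$ and $L_1$. Split the variables $z$ into $k$ blocks of sizes $m_i\sim n/k$. By \eqref{szego}, $\Sz_n$ is the product of the Szeg\H{o} projections of the blocks, which share the variable $t$.

For $n$ large, let $\B_i$ be the operator of Proposition \ref{factor} for the $i$-th block, with parameters $L'$ and $\eps/k$. Operators belonging to different blocks commute with each other and with multipliers. Let $f$ have spectrum in $\{|\eta|\leq L/\sqrt n\}$, and put $W=\B_1\cdots\B_kf$. Iterating the second inequality of Proposition \ref{factor},
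\[
\varkappa^{-n}\|\Sz_nf\|_p\leq e^\eps\|W\|_{p,n/p}.
\]
Rescale $t$ by $\sqrt n$ in Lemma \ref{dual}. We get $g$ with spectrum in $\{|\eta|\leq L_1/\sqrt n\}$ such that
\[
\|g\|_{q,n/q}\leq1,\qquad\|W\|_{p,n/p}\leq(c_*+\eps)|\langle W,g\rangle| .
\]

The Fej\'er multiplier $\psi=(1-\sqrt n|\eta|/L')_+$ is a contraction, and $\B_i\psi$ is defined on all of $L^p$. Combine the first inequality of Proposition \ref{factor} with Lemma \ref{holder}, rescaled, taking $u^2=m_i/(nq^2)$. If $k$ is large enough in terms of $L_1$ and $\eps$, this gives
\[
\|(\B_i\psi)^*g'\|_q\leq e^{2\eps/k}\|g'\|_{q,m_i/q}
\]
for every $g'$ with spectrum in $\{|\eta|\leq L_1/\sqrt n\}$. These operators preserve spectra, so the inequality can be iterated:
\[
|\langle W,g\rangle|\leq e^{2\eps}\|\psi^{-k}f\|_p\,\|g\|_{q,n/q}\leq e^{3\eps}\|f\|_p .
\]
The last step holds because $kL/L'$ is small. Hence $N_n(L)\leq e^{4\eps}(c_*+\eps)$ for large $n$, which proves (a).

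\emph{We turn to part \textup{(b)}.} Let $\|f\|_p=1$, with compact spectrum avoiding $0$, so that $F=\varkappa^{-n}\Sz_nf=\sum F_j$ is a finite sum. At each point let $j_*$ be the least median of the weights $|F_j|^2$, and put
\[
\Sigma^2=\sum_j|F_j|^2,\qquad\Sigma_l^2=\sum_{|j-j_*|>l}|F_j|^2 .
\]
Each of the sets $\{j\leq j_*\}$ and $\{j\geq j_*\}$ carries at least half of $\Sigma^2$. Therefore
\[
\Sigma_l^p\leq C\sum_j|F_j|^2\Big(\sum_{k<j-l}|F_k|^2\Big)^{p/2-1}.
\]
For $j-k\leq\Lambda$, use $(\sum_{i\geq1}a_i)^{p/2-1}\leq C\sum_ii^Ca_i^{p/2-1}$, Lemma \ref{near} and $\sum\|f_j\|_p^p\leq C$. For $j-k>\Lambda$, use Lemma \ref{far} with $H_j=(F_k)_{k<j-\Lambda}$ and $h=\Sigma$. We find
\[
\|\Sigma_l\|_p^p\leq Ce^{-c\min(l^2,n)}+Ce^{-cn}\|\Sigma\|_p^{p-2}.
\]
Since $\Sigma^2=|F_{j_*}|^2+\Sigma_0^2$ and $\sum\|F_j\|_p^p\leq C$, it follows that
\begin{equation}\label{tails}
\|\Sigma\|_p\leq C,\qquad\|\Sigma_l\|_p\leq Ce^{-c\min(l^2,n)}.
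\end{equation}

Let $F^\circ=\sum_{|j-j_*|\leq\Lambda/2}F_j$. We claim that
\begin{equation}\label{core}
\|F\|_p\leq\|F^\circ\|_p+Ce^{-cn}.
\end{equation}
Put $H_j=\sum_{k<j-\Lambda}F_k$. Then
\[
|F^2-(F^\circ)^2|\leq C\Lambda\,\Sigma\,\Sigma_{\Lambda/2}+2\Big|\sum_jF_jH_j\Big| .
\]
The first term is exponentially small in $L^{p/2}$, by \eqref{tails}. For the second, let $h=\Sigma+\sup_j|H_j|$. Split the indices into $O(\sqrt n)$ lacunary classes. The Littlewood--Paley and Carleson--Hunt theorems give $\|h\|_p\leq n^C$. Since $F_jH_j$ has spectrum in $[\lambda_j,2\lambda_j]$, we also get
\[
\int\Big|\sum_jF_jH_j\Big|^{p/2}\leq n^C\int\Big(\sum_j|F_jH_j|^2\Big)^{p/4}\leq n^C\int h^{p/2}\Big(\sum_j|F_j|^2|H_j|^{p-2}\Big)^{1/2}.
\]
The last step uses $|H_j|\leq h$ and $\Sigma\leq h$, together with Jensen's inequality when $p>4$. Cauchy--Schwarz and Lemma \ref{far} now prove \eqref{core}.

Finally, take $L$ and $\be_j$ from Lemma \ref{LP}. On the support of $\be_{j_*}$ only the indices $|j-j_*|\leq L$ contribute to $\sum\be_jF_j$, and $L\leq\Lambda/2$ for large $n$. So at each point of $\Hb^n$
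\[
\Big\|\sum_j\be_jF_j\Big\|_{L^p(\Omega)}\geq(1-\eps)|F^\circ|-\eps\sum_{|j-j_*|\leq\Lambda/2}|j-j_*|\,|F_j| .
\]
The last sum is bounded in $L^p$, by \eqref{tails}. At each point of $\Omega$, the spectrum of $\sum\be_jf_j$ lies in a dilate of $\{|\eta|\leq(2L+2)/\sqrt n\}$. Therefore
\[
(1-\eps)\|F^\circ\|_p\leq N_n(2L+2)\Big\|\sum_j\be_jf_j\Big\|_p+C\eps\leq(1+\eps)N_n(2L+2)+C\eps .
\]
With \eqref{core} and part (a), this proves (b), and hence Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{weak}}\label{proof2}

Let $P_\lambda$ be the orthogonal projection of $L^2(\C)$ onto the functions $H$ such that $e^{\lambda\varphi}H$ is entire, and let $K$ be its kernel. By homogeneity, all the $P_\lambda$ with $\lambda>0$ are conjugate by dilations. On positive frequencies, $\Sz_{\varphi,n}=P_\lambda\otimes\Sz_{n-1}$.

For test functions $u,u'$ on $\C$, the symbol $m(\lambda)=\langle P_\lambda u,u'\rangle$ is smooth. If $f$ has spectrum in $\{|\eta|\leq L/\sqrt{n-1}\}$, then
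\[
\|\Sz_{\varphi,n}(u\otimes f)\|_p\,\|u'\|_q\geq\|m(\lambda)\Sz_{n-1}f\|_p=(|m(1)|+o(1))\|\Sz_{n-1}f\|_p .
\]
By Theorems \ref{main} and 1'(b), the lower limit in Theorem \ref{weak} is at least $\|P_1\|_{p\to p}/\varkappa$. \emph{It remains to show that $\|P_\lambda\|_{p\to p}>\varkappa$ for large $\lambda$.}

Here $\partial,\bar\partial$ are the complex derivatives. Let $B=\partial\bar\partial\varphi$, and let $a$ range over a small disc on which $B>0$. There are a holomorphic coordinate $\zeta$ centred at $a$ and a holomorphic $h$ such that
\[
\varphi=\real h+|\zeta|^2+\kappa|\zeta|^4+O(|\zeta|^5),\qquad|\zeta'(a)|^2=B(a),\qquad4\kappa=\frac{\partial\bar\partial\log B}{B}(a).
\]
Apply the mean value property to $He^{\lambda(\varphi-h)}(dz/d\zeta)^{2/r}$, with the radial weight $e^{-r\lambda(|\zeta|^2+\kappa|\zeta|^4)}$ on a small disc. The weight has integral $\frac\pi{r\lambda}(1-\frac{2\kappa}{r\lambda}+O(\lambda^{-2}))$. This represents $H\mapsto H(a)$ by a compactly supported function whose $L^{r'}$ norm is $K_r(a)^{1/r}$, where
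\[
K_r(a)=\pi^{-1}B(a)\big(r\lambda+2\kappa+o(1)\big)
\]
uniformly in $a$. Pairing two such functions through $P_\lambda$ gives
\begin{equation}\label{test}
\|P_\lambda\|_{p\to p}\geq|K(z,w)|\,K_p(z)^{-1/p}K_q(w)^{-1/q}.
\end{equation}

We also have the familiar expansion $K(a,a)=K_2(a)+o(1)$ (cf.~\cite{lu}). The upper bound was just proved. For the lower bound, cut off $\zeta'e^{\lambda(h-\varphi)}$ and correct it by H\"ormander's $L^2$ estimate \cite{hormander}; the correction is exponentially small. Next, if $z-w=O(1/\lambda)$,
\[
K(w,w)-\frac{|K(z,w)|^2}{K(z,z)}=\sup_{\|H\|_2=1,\ H(z)=0}|H(w)|^2\leq(2+o(1))\lambda B|z-w|^2K(w,w).
\]
This follows from the same mean value argument for the first Taylor coefficient at $z$, and from Cauchy's estimates at scale $\lambda^{-1/2}$ for the remainder.

Let $\theta=1-2/p$, so that $\frac12-p^{-2}-q^{-2}=-\theta^2/2$. Then \eqref{test} becomes
\[
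\log\frac{\|P_\lambda\|_{p\to p}}\varkappa\geq\frac\theta2\log\frac{B(z)}{B(w)}-\lambda B|z-w|^2-\frac{\theta^2\kappa}\lambda+o(1/\lambda).
\]
Fix $w$ and choose $z-w=\theta\,\bar\partial\log B/(2\lambda B)$. The right-hand side equals
\[
\frac{\theta^2}{4\lambda}\,\frac{|\partial\log B|^2-\partial\bar\partial\log B}{B}+o(1/\lambda)=\frac{\theta^2}{4\lambda}\,\partial\bar\partial\Big(\frac1B\Big)(w)+o(1/\lambda).
\]
Let $w$ be a maximum point of $B$ on the unit circle. Since $B$ is homogeneous of degree $d\geq2$, polar coordinates give $4\partial\bar\partial(1/B)(w)\geq d^2/B(w)>0$. This completes the proof. \qed

\begin{thebibliography}{LPZ18}

\bibitem[Car91]{carlen} E.~A. Carlen, \emph{Some integral identities and inequalities for entire functions and their application to the coherent state transform}, J. Funct. Anal. \textbf{97} (1991), 231--249.

\bibitem[DL22]{DL} G.~M. Dall'Ara and B.~Lamel, \emph{An extremality property of Szeg\H{o} projections on Heisenberg groups}, arXiv:2209.04209.

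\bibitem[GK11]{GK} W.~E. Gryc and T.~Kemp, \emph{Duality in Segal--Bargmann spaces}, J. Funct. Anal. \textbf{261} (2011), 1591--1623.

\bibitem[H\"or65]{hormander} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Hun68]{hunt} R.~A. Hunt, \emph{On the convergence of Fourier series}, Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, 235--255.

\bibitem[HV00]{HV} B.~Hollenbeck and I.~E. Verbitsky, \emph{Best constants for the Riesz projection}, J. Funct. Anal. \textbf{175} (2000), 370--392.

\bibitem[IV19]{IV} P.~Ivanisvili and A.~Volberg, \emph{From discrete flow of Beckner to continuous flow of Janson in complex hypercontractivity}, J. Funct. Anal. \textbf{276} (2019), 2716--2730.

\bibitem[Jan97]{janson} S.~Janson, \emph{On complex hypercontractivity}, J. Funct. Anal. \textbf{151} (1997), 270--280.

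\bibitem[Lie90]{lieb} E.~H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.

\bibitem[Liu18]{liu} C.~Liu, \emph{Norm estimates for the Bergman and Cauchy--Szeg\"o projections over the Siegel upper half-space}, Constr. Approx. \textbf{48} (2018), 385--413.

\bibitem[LPZ17]{LPZ} C.~Liu, A.~Per\"al\"a and L.~Zhou, \emph{Two-sided norm estimates for Bergman-type projections with an asymptotically sharp lower bound}, arXiv:1701.01988.

\bibitem[Lu00]{lu} Z.~Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. \textbf{122} (2000), 235--273.

\bibitem[QX26]{QX} H.~Qiu and X.~Xiong, \emph{Noncommutative sharp Hausdorff--Young inequality}, arXiv:2609.10424.

\bibitem[RdF85]{rubio} J.~L. Rubio de Francia, \emph{A Littlewood--Paley inequality for arbitrary intervals}, Rev. Mat. Iberoamericana \textbf{1} (1985), no.~2, 1--14.

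\end{thebibliography}

\end{document}
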